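\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Seiberg--Witten invariants of symplectic\\ $4$--manifolds with $b_+{=}1$ and $b_1{=}2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldridge constructed symplectic 4--manifolds with $b_+=1$ and Kodaira dimension one which are not of Lefschetz type. Their Seiberg--Witten polynomials are the powers of $t^2-3t+1$. We show that the polynomials of minimal symplectic 4--manifolds with $b_+=1$ not of Lefschetz type are exactly the monic reciprocal polynomials. Each nonconstant one is realized by infinitely many aspherical manifolds of Kodaira dimension one with $H_1=\BZ^2$, none of which has a finite cover homotopy equivalent to a complex surface. We then drop the Lefschetz hypothesis, and list all cohomology rings, canonical classes and Seiberg--Witten invariants of minimal symplectic 4--manifolds with $b_+=1$, $H_1=\BZ^2$ and Kodaira dimension one.
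\end{abstract}

\section{Introduction}

When $b_+=1$, the Seiberg--Witten invariants of a symplectic 4--manifold are restricted both by the theorems of Taubes and by the wall crossing formula. It is natural to ask whether they obey any other restrictions. In this paper we answer this question for manifolds of Kodaira dimension one with first homology $\BZ^2$.

Let $(X,\omega)$ be a closed minimal symplectic 4--manifold with $b_+=1$ and canonical class $K$. Its Kodaira dimension $\kappa$ is one if $K^2=0$ and $K\cdot[\omega]>0$. Since $b_1$ is even and
\begin{equation}\label{eq:K2}
K^2=9-4b_1-b_-,
\end{equation}
such a manifold has $b_1=0$ or $b_1=2$. Dolgachev surfaces and knot surgeries on $E(1)$ give many examples with $b_1=0$ \cite{FS,Park}. When $b_1=2$ the cup product on $H^1$ also plays a part. One says that $X$ is of \emph{Lefschetz type} if $\cup[\omega]:H^1(X;\BR)\ra H^3(X;\BR)$ is an isomorphism.

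McDuff and Salamon \cite{MS} asked for examples with $\kappa=1$ which are not of Lefschetz type, and Li and Liu \cite{LL1} asked for examples whose wall crossing numbers all vanish. Baldridge \cite{B} answered both questions. For every $g>1$ he found such a manifold with no complex structure, no metric of positive scalar curvature, and Seiberg--Witten invariant $(\fs^{-2}-3+\fs^2)^{g-1}$. Baldridge and Li \cite{BL} later extended the construction to other Betti numbers and signatures.

For $E\in H^2(X;\BZ)$, let $S(E)$ be the Seiberg--Witten invariant, in Taubes' chamber, of the canonical $\mathrm{Spin}^c$ structure twisted by $E$. We normalize so that $S(0)=1$, and put $\mathcal{SW}_X=\sum_E S(E)\exp(2E-K)$. A polynomial $P\in\BZ[t]$ of degree $n$ is \emph{reciprocal} if $P(t)=t^nP(1/t)$.

\begin{theorem}\label{thm:1}
Let $P$ be a monic reciprocal polynomial of degree $n\geq1$. There are infinitely many minimal symplectic 4--manifolds $X$, with pairwise non-isomorphic fundamental groups, which have $\kappa=1$, $b_+=1$, $H_1(X;\BZ)=\BZ^2$, are not of Lefschetz type, and have the following properties:
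\begin{enumerate}
\item No finite cover of $X$ is homotopy equivalent to a compact complex surface.
\item $X$ is aspherical, and no closed 4--manifold homotopy equivalent to a finite cover of $X$ has a metric of positive scalar curvature.
\item $K=nF$ for a primitive class $F$. The Seiberg--Witten invariant does not depend on the chamber, and
$$\mathcal{SW}_X=\fs^{-n}P(\fs^2),\qquad \fs=\exp(F).$$
\end{enumerate}
Conversely, every minimal symplectic 4--manifold with $b_+=1$ which is not of Lefschetz type satisfies (3), modulo torsion in $H^2$, for some monic reciprocal $P$ of degree $n\geq0$.
\end{theorem}

The polynomials in \cite{B} are $P=(t^2-3t+1)^{g-1}$, including $P=1$ for a manifold with $\kappa=0$. When $n$ is odd our manifolds are not spin.

The Lefschetz hypothesis can be removed. If $b_1=2$, the wall crossing formula involves the class $\gamma=a\cup b$, where $a,b$ is a suitably ordered basis of $H^1(X;\BZ)$; see (\ref{eq:wall}).

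\begin{theorem}\label{thm:2}
Let $X$ be a minimal symplectic 4--manifold with $\kappa=1$, $b_+=1$ and $H_1(X;\BZ)=\BZ^2$. Write $K=nF$ with $F$ primitive and $n\geq1$. Then
$$f_X(t)=(1-t)^2\sum_k S(kF)\,t^k$$
is a monic reciprocal polynomial of degree $n+2$ with $f_X(1)=\gamma\cdot F$. For $E\notin\BZ F$,
$$S(E)=\begin{cases}(E-\frac12K)\cdot\gamma&\text{if $E\cdot F>0$ and $E^2\geq K\cdot E$,}\\ 0&\text{otherwise.}\end{cases}$$

There are no other restrictions. Let $\Lambda$ be a unimodular lattice of rank two, and let $F,\gamma\in\Lambda$ have square zero, with $F$ primitive. Let $n\geq1$ be such that $nF$ is characteristic, and let $f$ be monic and reciprocal of degree $n+2$ with $f(1)=\gamma\cdot F$. Then there is a manifold $X$ as above with $f_X=f$ and $(H^2(X;\BZ),K,a\cup b)\cong(\Lambda,nF,\gamma)$.
\end{theorem}

The pair $(\Lambda,\gamma)$ determines the cohomology ring, and the invariant in the other chamber is $S(K-E)$. So Theorem \ref{thm:2} gives the complete list of rings and Seiberg--Witten invariants in this case.

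The restrictions in both theorems follow from the work of Taubes and Li--Liu by arguments like those in \cite{MS}. The new content is that everything they allow occurs. The closest earlier result of this kind is due to Ionel and Parker \cite{IP1}, who computed the Gromov series of $S^1\times(\text{mapping torus})$ as a Lefschetz zeta function. Together with Burde's theorem on fibered knots \cite{Bu}, this gives the case of Theorem \ref{thm:2} in which $f(1)=\pm1$. We use their correspondence between tori and periodic orbits. Our symplectic form is the one used on circle bundles in \cite{FGM,B}; for orbifold quotients see \cite{Bo}. The invariants of manifolds with circle actions can also be approached through \cite{MT,Borb,Ch}. We count tori directly, because this also handles the examples in \S\ref{sec:lef}.

Two questions are not settled here. We do not classify the values on individual $\mathrm{Spin}^c$ structures when $H_1$ has torsion. We also do not decide whether a manifold with $b_+=1$ which is not of Lefschetz type can have $\kappa=2$. A minimal example would have $b_1=2$, $b_2=1$ and $P=1+t$, and would contradict Gompf's conjecture on the Euler characteristic.

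Throughout, we identify homology and cohomology by Poincar\'e duality.

\section{Construction}\label{sec:con}

Fix a monic reciprocal polynomial $f$ of degree $N\geq1$, and let $\epsilon\in\{0,1\}$ be the parity of $N$. If $N$ is odd then $f(-1)=0$. Hence
$$f=(1+t)^\epsilon Q,$$
where $Q$ is monic and reciprocal of even degree $2g$. We start from a classical piece of algebra.

\begin{lemma}\label{lem:sp}
There is $A\in Sp(2g,\BZ)$ with characteristic polynomial $Q$ and $\mathrm{coker}(A-I)\cong\BZ/Q(1)\BZ$.
\end{lemma}

\begin{proof}
We may assume $g\geq1$. Write $Q(t)=t^gq(t+t^{-1})$ with $q$ monic, and put $R=\BZ[w]/(q)$. Then
$$\BZ[t]/(Q)=R[t]/(t^2-wt+1)=R\oplus Rt.$$
Let $A$ be multiplication by $t$. It has the required characteristic polynomial and cokernel, and its determinant over $R$ is $1$. Let $h:R\ra\BZ$ be the coefficient of $w^{g-1}$. Then $A$ preserves the alternating form
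$$\langle x_1+x_2t,\ y_1+y_2t\rangle=h(x_1y_2-x_2y_1).$$
This form is unimodular, since $h(w^{i+j})$ is $0$ for $i+j<g-1$ and is $1$ for $i+j=g-1$.
\end{proof}

Let $\Sigma$ be a closed oriented surface of genus $g$. If $\epsilon=0$, put $B=\emptyset$. If $\epsilon=1$, let $B=\{z_1,z_2\}\subset\Sigma$, and fix an arc $\delta$ from $z_1$ to $z_2$. Call a mapping class $\varphi$ of $(\Sigma,B)$ \emph{adapted} to $f$ if
\begin{itemize}
\item it acts on $H_1(\Sigma;\BZ)$ by $A$, and
\item when $\epsilon=1$, it exchanges $z_1$ and $z_2$, and the class $y$ of the cycle $\delta+\varphi(\delta)$ generates $\mathrm{coker}(A-I)$.
\end{itemize}
When $\epsilon=0$ we let $y$ be any generator of $\mathrm{coker}(A-I)$. Adapted classes exist. Indeed, every symplectic matrix is induced by a mapping class, a half twist exchanges the two points, and pushing one of them around a loop changes $\delta+\varphi(\delta)$ by plus or minus the class of that loop. Being adapted depends only on the action of $\varphi$ on $H_1(\Sigma,B;\BZ)$.

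Regard $\Sigma$ as an orbifold with cone points of order two at $B$. By Moser's theorem we can represent $\varphi$ by a map preserving an orbifold area form, such that $\varphi^2$ is an irrational rotation on small discs around the points of $B$. After a generic area preserving perturbation off these discs \cite{Ro}, the linearized return map at every periodic point has no root of unity as an eigenvalue.

Let
$$Y=(\Sigma\times[0,1])/\big((z,1)\sim(\varphi(z),0)\big)$$
be the orbifold mapping torus, and let $|Y|$ be the underlying 3--manifold. The area form induces a closed 2--form $\Omega$ on $Y$ whose kernel is the $[0,1]$ direction. Let $\theta$ be the pullback of the length one form on $S^1$.

We have $H_1(|Y|;\BZ)=\BZ x\oplus\langle y\rangle$, where $x$ is any class with $\theta(x)=1$. When $\epsilon=1$ we take $x$ to be the path $z_1\times[0,1]$ followed by $\delta^{-1}$. The singular set of $Y$ is then a knot $L$, and the chain $\delta\times[0,1]$ shows that
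$$[L]=2x+y.$$

Orbifold line bundles on $Y$ are classified by the orbifold cohomology group $H^2(Y;\BZ)$; see \cite{Borb}. For $\epsilon=0$ this is $H_1(|Y|;\BZ)$, and we put $\chi=y$. For $\epsilon=1$ it is obtained from $H_1(|Y|;\BZ)$ by adjoining a class $\ell$ with $2\ell=[L]$. Here $\ell$ is the bundle with a section vanishing transversely along $L$ in the orbifold charts. We put $\chi=\ell-x$, so that $2\chi=y$. In both cases
\begin{equation}\label{eq:H2Y}
H^2(Y;\BZ)=\BZ x\oplus\langle\chi\rangle .
\end{equation}
On the fiber $\Sigma$, the class $x$ has degree $1$ and $\chi$ has degree $0$. The order of $\chi$ is infinite exactly when $f(1)=0$.

Let $\pi:X_\varphi\ra Y$ be the circle bundle with Euler class $\chi$. The isotropy group along $L$ acts on the fibers of $\chi$ by $-1$, so $X_\varphi$ is a smooth manifold.

The real class of $\chi$ is dual to a multiple of a loop in a fiber. It is therefore represented by a form $\rho\,\theta\wedge\alpha$, where $\rho$ is a bump function supported in $(0,1)$ and $\alpha$ is a closed 1--form on $\Sigma$. We may take $\alpha$ to vanish on any given finite collection of small discs, including those around $B$. Choose a connection form $\eta$ with this curvature and with integral $1$ on the regular orbits. Set
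$$\sigma=\pi^*\Omega,\qquad \tau=\pi^*\theta\wedge\eta,\qquad \omega=\sigma+\tau .$$
Then
\begin{equation}\label{eq:pair}
d\sigma=d\tau=0,\qquad \sigma^2=\tau^2=0,\qquad \sigma\wedge\tau>0 .
\end{equation}
So $\omega$ is symplectic. In the language of \cite{BK}, $(\sigma,\tau)$ is a symplectic pair.

\section{Properties of $X_\varphi$}\label{sec:prop}

Write $X=X_\varphi$, and consider the Gysin sequence with integer coefficients,
$$0\ra H^1(Y)\ra H^1(X)\ra H^0(Y)\xrightarrow{\ \chi\ }H^2(Y)\xrightarrow{\ \pi^*\ }H^2(X)\ra H^1(Y).$$
If $f(1)=0$ then $b_1(Y)=2$ and $\chi$ has infinite order. Otherwise $b_1(Y)=1$ and $\chi$ has finite order. Either way $b_1(X)=2$.

By (\ref{eq:H2Y}), $H^2(X)$ is an extension of a subgroup of the free group $H^1(Y)$ by the infinite cyclic group generated by
$$F=\pi^*x .$$
Hence $H^2(X)$ is torsion-free, $F$ is primitive, and $H_1(X;\BZ)=\BZ^2$. The Euler characteristic of $X$ is zero, so $b_2=2$. Since $F^2=0$, the intersection form is indefinite and $b_+=1$. Note also that
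$$[\sigma]\in\BR F,\qquad F\cdot[\tau]=\int_Y x\wedge\theta=1 .$$

The plane field $\ker\tau$ is symplectic, and is isomorphic to the pullback of the tangent bundle along the fibers of $Y$. Its symplectic complement contains the generator of the circle action, so it is trivial. The orbifold cotangent bundle of $\Sigma$ has degree $2g-2+\epsilon=N-2$. Thus (\ref{eq:H2Y}) gives
$$K=(N-2)F .$$

Suppose that $N\geq3$. Then $\Sigma$ is a hyperbolic orbifold, the universal cover of $Y$ is $\BR^3$, and $X$ is aspherical. In particular $X$ is minimal, and it has $\kappa=1$. Closed aspherical 4--manifolds have no metric of positive scalar curvature \cite{CL,Gro}, which gives property (2) of Theorem \ref{thm:1}.

Finally, suppose that $f(1)=0$. Then $H^1(X;\BR)=\pi^*H^1(Y;\BR)$. Since $b_1(Y)=2$, all triple products in $H^1(Y;\BR)$ vanish, and by duality so do all products of two classes. Hence $X$ is not of Lefschetz type.

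\section{Infinitely many examples, none of them complex}\label{sec:inf}

We continue to assume $N\geq3$, so that either $g\geq2$, or $g=1$ and $B$ has two points. The mapping class group of $(\Sigma,B)$ acts on the curve graph of $\Sigma\setminus B$. This graph is Gromov hyperbolic, and the elements with positive stable translation length are the pseudo-Anosov classes \cite{MM}. The next lemma is a variant of a result of Papadopoulos \cite{Pa}.

\begin{lemma}\label{lem:pA}
There are adapted classes $\varphi_k$ whose stable translation lengths tend to infinity.
\end{lemma}

\begin{proof}
The classes acting trivially on $H_1(\Sigma,B;\BZ)$ form a normal subgroup. It is infinite, since it contains the Dehn twist about a curve cutting off an unmarked handle. It therefore contains pseudo-Anosov classes $\psi,\psi'$ with disjoint pairs of fixed points at infinity \cite{Iv}. Let $\psi^+$ and $\psi^-$ be the attracting and repelling points of $\psi$, and let $\varphi_0$ be adapted. Replacing $\varphi_0$ by $\psi'\varphi_0$ if necessary, we may assume that $\varphi_0(\psi^+)\neq\psi^-$.

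The classes $\varphi_k=\varphi_0\psi^k$ are adapted. For a vertex $o$ we have $\varphi_ko\ra\varphi_0(\psi^+)$ and $\varphi_k^{-1}o\ra\psi^-$. So $d(o,\varphi_ko)\ra\infty$, while the Gromov products $(\varphi_ko\,|\,\varphi_k^{-1}o)_o$ stay bounded. In a hyperbolic space this implies that the translation lengths tend to infinity.
\end{proof}

Let $\varphi$ be adapted and pseudo-Anosov, and put $\Gamma=\pi_1^{\rm orb}(Y)$. Since $Y$ is aspherical there is a central extension
$$1\ra\BZ\ra\pi_1(X_\varphi)\ra\Gamma\ra1$$
with class $\chi$. The class $\varphi$ lifts to a pseudo-Anosov class on a characteristic finite manifold cover of $\Sigma$. By Thurston's theorem \cite{Th}, $\Gamma$ has a finite index subgroup $\Gamma_0$ which is the group of a closed hyperbolic 3--manifold. A central element of $\Gamma$ must then have finite order. It therefore lies in $\pi_1^{\rm orb}(\Sigma)$, which has trivial center. So the subgroup $\BZ$ is the whole center of $\pi_1(X_\varphi)$.

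It follows that $\pi_1(X_\varphi)$ determines $\Gamma$ and $\pm\chi$. It also determines $\pm\theta$, because these are the only primitive classes in $H^1(\Gamma;\BZ)$ whose product with $\chi$ vanishes over $\BR$. Hence it determines $\ker\theta=\pi_1^{\rm orb}(\Sigma)$, together with the outer automorphism $\varphi^{\pm1}$ up to conjugacy. The outer automorphism group of $\pi_1^{\rm orb}(\Sigma)$ is the extended mapping class group of $(\Sigma,B)$ \cite{MH}. So $\pi_1(X_\varphi)$ determines the translation length of $\varphi$, and Lemma \ref{lem:pA} gives infinitely many fundamental groups.

Now suppose that a finite cover of $X_\varphi$ is homotopy equivalent to a compact complex surface $M$. After passing to a further cover, $\pi_1(M)$ has a cyclic normal subgroup $C$ whose quotient $\Gamma_1$ has finite index in $\Gamma_0$. The surface $M$ is aspherical, has Euler characteristic zero, and has $b_1\geq2$. By the Enriques--Kodaira classification \cite{BHPV}, it is a torus, a hyperelliptic surface, a Kodaira surface, or a properly elliptic surface. In the first three cases $\pi_1(M)$ is virtually nilpotent, which is impossible.

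In the last case there is an exact sequence $\BZ^2\ra\pi_1(M)\ra\Delta\ra1$, where $\Delta$ is the group of the base 2--orbifold \cite{FM}. The group $\Gamma_1$ has no nontrivial abelian normal subgroup, so the image of $\BZ^2$ lies in $C$. Thus $\Gamma_1$ is the quotient of $\Delta$ by a cyclic normal subgroup. If $\Delta$ is virtually abelian, this is impossible. Otherwise $\Delta$ is a cocompact Fuchsian group, the cyclic subgroup is trivial, and $\Gamma_1\cong\Delta$. This contradicts the fact that $\Gamma_1$ has cohomological dimension three. Property (1) of Theorem \ref{thm:1} follows.

\section{Restrictions on the Seiberg--Witten invariants}\label{sec:sw}

Let $X$ be a minimal symplectic 4--manifold with $b_+=1$. Put $d(E)=E^2-K\cdot E$, so that $S(E)=0$ when $d(E)<0$. We use two standard results.

The first is Taubes' theorem $S(E)=\Gr(E)$ \cite{T2,LL2}. For a generic compatible almost complex structure, $\Gr(E)$ is a weighted count of disjoint unions of embedded holomorphic curves, of total class $E$, through $d(E)/2$ points. Tori of square zero may be taken with multiplicity \cite{T1}.

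Each component $C$ has $C^2\geq K\cdot C$ and $C^2+K\cdot C\geq-2$. As $X$ is minimal, this gives $C^2\geq0$. Since $b_+=1$, two classes with nonnegative square and positive area have nonnegative product, and the product vanishes only if they are proportional and have square zero. In particular,
\begin{equation}\label{eq:cone}
S(E)\neq0,\ E\neq0\quad\Longrightarrow\quad E^2\geq0\ \text{ and }\ E\cdot[\omega]>0 .
\end{equation}

The second is the wall crossing formula \cite{LL1,OT}, which we state for $b_1=2$. By charge conjugation, the invariant of $E$ in the other chamber is then $S(K-E)$. For a suitably ordered basis $a,b$ of $H^1(X;\BZ)$, the class $\gamma=a\cup b$ satisfies
\begin{equation}\label{eq:wall}
S(E)-S(K-E)=(E-\tfrac12K)\cdot\gamma\qquad\text{whenever }d(E)\geq0 .
\end{equation}
Note that $\gamma^2=0$.

\begin{proof}[Proof of the converse in Theorem \ref{thm:1}]
Suppose that $X$ is not of Lefschetz type. Then $b_1>0$. Also $X$ is not ruled, because an $S^2$--bundle over a surface is of Lefschetz type for every symplectic form. By Liu's theorem \cite{Liu}, $K^2\geq0$. So (\ref{eq:K2}) gives $b_1=2$ and $K^2=1-b_-\in\{0,1\}$.

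The failure of the Lefschetz condition says that $\gamma\cdot[\omega]=0$. Since $\gamma^2=0$ and $b_+=1$, the class $\gamma$ is torsion. By (\ref{eq:wall}), $S(E)=S(K-E)$ for all $E$. Thus the invariant does not depend on the chamber, and $S(K)=1$.

If $K=0$, then applying (\ref{eq:cone}) to $E$ and $-E$ shows that $\mathcal{SW}_X=1$. Otherwise $K\cdot[\omega]>0$, and modulo torsion $K=nF$ with $F$ primitive and $n\geq1$.

Let $S(E)\neq0$. We claim that $E=kF$ modulo torsion, for some integer $k$. If $b_-=0$ this is clear. If $b_-=1$ then $F^2=0$, and (\ref{eq:cone}) gives $E\cdot F\geq0$ and $(K-E)\cdot F\geq0$. So $E\cdot F=0$, which proves the claim because $b_2=2$.

By (\ref{eq:cone}) again, $0\leq k\leq n$, with $k=0$ only for $E=0$ and $k=n$ only for $E=K$. Hence $P(t)=\sum_ES(E)\,t^k$ is monic of degree $n$. It is reciprocal because $S(E)=S(K-E)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:2}]
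Here $b_2=2$ and $F^\perp=\BZ F$. By (\ref{eq:cone}), $S(E)=0$ when $E\cdot F<0$. When $E\cdot F>0$ we therefore have $S(K-E)=0$, and (\ref{eq:wall}) gives the stated formula.

Put $s_k=S(kF)$. Then $s_k=0$ for $k<0$, $s_0=1$, and
$$s_k-s_{n-k}=(k-\tfrac n2)\,\gamma\cdot F .$$
Taking second differences shows that the coefficients $f_k=s_k-2s_{k-1}+s_{k-2}$ of $f_X$ satisfy $f_k=f_{n+2-k}$. So $f_X$ is monic and reciprocal of degree $n+2$. For large $k$ we have $f_X(1)=s_k-s_{k-1}=\gamma\cdot F$.
\end{proof}

\section{Seiberg--Witten invariants of $X_\varphi$}\label{sec:count}

Given forms as in (\ref{eq:pair}), $\ker\sigma$ is tangent to a foliation by symplectic surfaces. Its normal bundle carries a flat connection preserving $\sigma$, so each leaf has a linear holonomy group in $SL_2(\BR)$. Call a compact leaf $C$ \emph{good} if it is a torus and its holonomy group is either an infinite group of rotations or is generated by a hyperbolic matrix $M$. Set
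$$w_C(z)=\begin{cases}(1-z)^{-1}&\text{for rotations,}\\ 1-z&\text{if }\operatorname{tr}M>2,\\ 1+z&\text{if }\operatorname{tr}M<-2.\end{cases}$$

\begin{proposition}\label{prop:leaves}
Let $(X,\sigma+\tau)$ be minimal, with $\sigma,\tau$ as in (\ref{eq:pair}), $b_+=1$ and $H^2(X;\BZ)=\BZ^2$. Let $F$ be a class with $F\cdot[\tau]=1$, $[\sigma]\in\BR F$ and $K\in\BZ F$, and suppose that $F$ is primitive. Suppose also that all compact leaves of $\ker\sigma$ are good, and that only finitely many have area below any given bound. Then
$$\sum_kS(kF)\,t^k=\prod_Cw_C\big(t^{\int_C\tau}\big),$$
where the product is over the compact leaves.
\end{proposition}

\begin{proof}
We have $F^2=0$. A compact leaf $C$ has $\int_C\sigma=0$, so $[C]=(\int_C\tau)F$.

Choose a compatible $J$ preserving the splitting $TX=\ker\sigma\oplus\ker\tau$. Then $\sigma(v,Jv)\geq0$, with equality only for $v\in\ker\sigma$. So every nonconstant component of a $J$--holomorphic stable map in a class $kF$ covers a compact leaf.

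\emph{Regularity.} In a foliation chart, the transverse component $\xi$ of a $J$--holomorphic map satisfies $d\xi+J\,d\xi\circ j=0$. Hence the normal Cauchy--Riemann operator of a compact leaf, or of an unbranched cover of one, is
$$D\xi=\nabla\xi+J\,\nabla\xi\circ j,$$
where $\nabla$ is the flat connection. It has index zero. If $D\xi=0$, the 2--form $\sigma(\nabla\xi,\nabla\xi)$ is nonnegative and vanishes only where $\nabla\xi=0$. This form is exact, so $\xi$ is parallel. Thus $D$ is invertible exactly when the holonomy fixes no nonzero vector. The same is true for every flat $SL_2(\BR)$--bundle on a torus, with any compatible complex structures. In particular $D$ is invertible on all unbranched covers of a good leaf.

\emph{Generic almost complex structures.} Let $J_i\ra J$ be generic, and fix $k$. By \S\ref{sec:sw}, the components of the curves counted by $\Gr(kF)$ lie in classes $k'F$ with $0<k'\leq k$. By adjunction they are tori. A sequence of such $J_i$--tori has a subsequence converging to a stable $J$--holomorphic map of genus one. The limit has no nonconstant rational component, so it is an unbranched cover of a compact leaf.

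By the implicit function theorem there is a unique $J_i$--curve near this cover, namely the corresponding cover of the deformed leaf. Our tori are embedded, so the cover has degree one. For large $i$, therefore, the tori in question are exactly the deformations of the compact leaves of area at most $k$. Consequently $\sum\Gr(kF)t^k$ is the product of Taubes' generating functions for the compact leaves.

\emph{Weights.} The generating function of a torus depends on the signs of $D$ and of its twists by the three nontrivial real line bundles, where a complex linear operator has sign $+$ \cite{T1,IP2}. If the three twists are positive, it is $(1-z)^{-1}$ when $D$ is positive and $1-z$ when $D$ is negative. If $D$ is positive and exactly one twist is negative, it is $1+z$.

For rotations we can deform $J$ to a parallel complex structure, so all four signs are positive. In the hyperbolic case the four holonomies are $(\pm M,\pm I)$ in a suitable basis of $\pi_1(C)$. We may deform them as long as no fixed vector appears. A pair $(M',-I)$ deforms to $(I,-I)$, and a pair $(M',I)$ with $\operatorname{tr}M'<2$ deforms to $(-I,I)$. These have sign $+$.

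If $\operatorname{tr}M'>2$, the operator for $(M',I)$ deforms to $\xi\mapsto\bar\partial\xi+p\bar\xi$ on the trivial bundle, with $p>0$ small. Consider the path
$$\xi\mapsto\bar\partial\xi+(1-r)\,ip\,\xi+rp\,\bar\xi,\qquad 0\leq r\leq1,$$
which starts at a complex linear operator. It is invertible on the nonconstant Fourier modes. On the constants its determinant is $p^2(1-2r)$, which changes sign. So $(M',I)$ has sign $-$. In each case the generating function is $w_C$.
\end{proof}

Now take $X=X_\varphi$. The leaves of $\ker\sigma$ are the preimages of the flow lines of the mapping torus, so compact leaves correspond to periodic orbits of $\varphi$. An orbit of period $k$ other than $B$ gives a good leaf of area $k$, whose holonomy is generated by $d\varphi^k$. The orbit $B$ has period two, but the circles over $L$ have $\eta$--length $\frac12$. It therefore gives a leaf of area one. The holonomy of this leaf is generated by $-I$ and an irrational rotation, so it is also good.

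On the other hand, the Lefschetz fixed point theorem on the underlying surface gives
$$\frac{Q(t)}{(1-t)^2}=\frac{\det(I-tA)}{(1-t)^2}=\exp\sum_{k\geq1}\frac{t^k}{k}\sum_{\varphi^k(z)=z}\operatorname{ind}(\varphi^k,z).$$
The iterates of an orbit have indices $1,1,1,\dots$ if it is elliptic, $-1,-1,-1,\dots$ if it is positive hyperbolic, and $1,-1,1,\dots$ if it is negative hyperbolic. So an orbit of period $k$ other than $B$ contributes $w_C(t^k)$ to the right side, as in \cite{IP1}. The orbit $B$ contributes $(1-t^2)^{-1}$, whereas its leaf has weight $(1-t)^{-1}$. Hence
\begin{equation}\label{eq:prod}
\prod_Cw_C\big(t^{\int_C\tau}\big)=\Big(\frac{1-t^2}{1-t}\Big)^{\epsilon}\frac{Q(t)}{(1-t)^2}=\frac{f(t)}{(1-t)^2}.
\end{equation}
For $N\geq3$, Proposition \ref{prop:leaves} now shows that
\begin{equation}\label{eq:fX}
f_{X_\varphi}=f .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
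Take $f=(1-t)^2P$, so that $N=n+2\geq3$ and $f(1)=0$. Sections \ref{sec:prop} and \ref{sec:inf} provide infinitely many manifolds $X_\varphi$ with $K=nF$ and with all the stated properties except the formula in (3). By (\ref{eq:fX}), $\sum S(kF)t^k=P(t)$. By \S\ref{sec:sw}, no other class contributes and the chamber does not matter. This gives $\mathcal{SW}_X=\fs^{-n}P(\fs^2)$. The converse was proved in \S\ref{sec:sw}.
\end{proof}

\section{Manifolds of Lefschetz type}\label{sec:lef}

It remains to prove the second part of Theorem \ref{thm:2}. The lattice $\Lambda$ has a basis $F,G$ with $F\cdot G=1$ and $G^2\in\{0,1\}$, and $G^2\equiv n\pmod2$ since $nF$ is characteristic. So $(\Lambda,F)$ is determined by $n$. Also, a class which pairs nontrivially with $F$ is determined by that pairing and its own square.

If $f(1)\neq0$, it follows that $\gamma$ is determined by $f$. Then $X_\varphi$ is the required manifold, by (\ref{eq:fX}) and the first part of the theorem.

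If $f(1)=0$, then $\gamma=mF$ for some $m\in\BZ$. Since $f$ is reciprocal, $f=(1-t)^2P$ with $P$ monic and reciprocal of degree $n$. The case $m=0$ is Theorem \ref{thm:1}. For $m\neq0$ we form a symplectic self-sum \cite{Go} in a way that preserves the pair of forms.

\medskip\noindent\textbf{The manifolds $X_c$.}
Let $Z=X_\varphi$, where now $\varphi$ is adapted to $P$. In choosing the representative of $\varphi$, arrange in addition that it fixes two points $p_1,p_2\notin B$, and that it rotates a disc around $p_j$ by an irrational angle $2\pi\kappa_j$. Take $\alpha$ to vanish on these discs. The orbit of $p_j$ gives a leaf $T_j$ of area one. Near $T_j$ there are coordinates $u_j,v_j,\vartheta_j\in\BR/\BZ$ and $r_j\geq0$, with $(r_j,\vartheta_j)$ action-angle coordinates on the normal disc, in which
$$\tau=du_j\wedge dv_j,\qquad \sigma=dr_j\wedge(d\vartheta_j-\kappa_j\,du_j).$$
The $v_j$--circles are orbits of the circle action; call their class $s$. The $u_j$--circle has a class $\lambda_j$ with $\theta(\lambda_j)=1$.

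We may assume that $\lambda_1,\lambda_2$ is a basis of $H_1(Z;\BZ)=\BZ^2$. To see this, note that the kernel of $\theta$ is infinite cyclic, and is generated by $s$ and lifts of loops in $\Sigma\setminus(B\cup\{p_1\})$. Pushing $p_2$ around such a loop leaves the mapping class of $(\Sigma,B)$ unchanged, and changes $\lambda_2$ by that loop modulo $s$. A change of $v_2$ by a multiple of $u_2$ alters $\lambda_2$ by a multiple of $s$. So we can make $\lambda_2-\lambda_1$ a generator of $\ker\theta$.

Let $Z_0$ be obtained from $Z$ by replacing each $T_j$ with the 3--torus $\{r_j=0\}$. For $c\in\BZ\setminus\{0\}$, form $X_c$ by attaching to $Z_0$ a neck $T^3\times[0,1]$, with coordinates $(u,v,\vartheta,r)$, according to
\begin{align*}
(u_1,v_1,\vartheta_1,r_1)&=(u,\ v,\ \vartheta,\ r-1)&&\text{for }r\geq1,\\
(u_2,v_2,\vartheta_2,r_2)&=(u+cv,\ v,\ v-\vartheta,\ -r)&&\text{for }r\leq0 .
\end{align*}
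Extend the forms over the neck by
$$\tau=du\wedge dv,\qquad\sigma=dr\wedge\big(d\vartheta+\zeta_1(r)\,du+\zeta_2(r)\,dv\big).$$
Here $\zeta=(\zeta_1,\zeta_2)$ is a smooth path equal to $(\kappa_2,\,c\kappa_2-1)$ near $r=0$ and to $(-\kappa_1,0)$ near $r=1$. The conditions (\ref{eq:pair}) still hold.

The endpoints of $\zeta$ are not in $\BQ^2$. Since $\BQ^2$ is countable, we can choose $\zeta$ to avoid it altogether. Then no leaf in the neck is compact, and the compact leaves of $X_c$ are those of $Z$ other than $T_1$ and $T_2$. By (\ref{eq:prod}), applied to $Z$, the product of their weights is
\begin{equation}\label{eq:sum}
(1-t)^2\cdot\frac{P(t)}{(1-t)^2}=P(t).
\end{equation}

\medskip\noindent\textbf{The cohomology of $X_c$.}
The tori $T_1$ and $T_2$ represent the same primitive class in $Z$. So their meridians satisfy the single relation $\mu_1+\mu_2=0$, and $H_1(Z_0;\BZ)$ is free on $\lambda_1$, $\lambda_2$ and $\mu=\mu_1$. The two $v_j$--circles are homologous in $Z_0$, since both are regular orbits. The difference of the two maps $H_1(T^3)\ra H_1(Z_0)$ thus sends the coordinate circles to
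$$u\mapsto\lambda_1-\lambda_2,\qquad v\mapsto\mu-c\lambda_2,\qquad\vartheta\mapsto0 .$$
Its image is a direct summand of rank two. By the Mayer--Vietoris sequence, $H_1(X_c;\BZ)=\BZ^2$. A basis of $H^1(X_c;\BZ)$ consists of the class $\beta$ dual to $T^3$ and a class $\nu$ with $\nu(\lambda_j)=1$ and $\nu(\mu)=c$.

Next consider the exact sequence
$$H^1(Z_0)\ra H^1(T^3)\xrightarrow{\ \partial\ }H^2(X_c)\ra H^2(Z_0).$$
The image of the first map is spanned by $du$ and $dv$. So the rim tori, which are dual to $\partial(du)$ and $\partial(dv)$, are null-homologous. The class $F$ of a $(u,v)$--torus in the neck is $\pm\partial(d\vartheta)$, and it generates the image of $\partial$. It is primitive, because $H^2(Z_0)$ is torsion-free. Moreover
$$\beta\cup\nu=\pm\partial(\nu|_{T^3})=\pm cF .$$

The Euler characteristic of $X_c$ is zero and $F^2=0$, so $b_2=2$ and $b_+=1$. We have $F\cdot[\tau]=1$. We also have $F\cdot[\sigma]=0$, so that $[\sigma]\in\BR F$. The class $\beta\cup\nu$ vanishes on spheres, so every spherical class lies in $F^\perp=\BZ F$. Hence $X_c$ is minimal.

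The $(u,v)$--torus is symplectic, so adjunction gives $K=n'F$ for some integer $n'$. Proposition \ref{prop:leaves} and (\ref{eq:sum}) give $\sum S(kF)t^k=P(t)$. By (\ref{eq:wall}), $S(kF)=S((n'-k)F)$, and so $n'=n$. Thus $X_c$ has $\kappa=1$ and $f_{X_c}=f$, and its wall crossing class is
$$\gamma=m(c)F\qquad\text{with }|m(c)|=|c| .$$

\medskip\noindent\textbf{The sign of $m(c)$.}
We finish by showing that $m(c)$ is an affine function of $c$. It is then either $c$ or $-c$, and so takes every nonzero value. This is the only step which uses the symplectic sum formula.

Let $E$ be the unique class in $X_c$ with $E\cdot F=1$ and $E^2=n+2$. By the first part of Theorem \ref{thm:2}, $m(c)=S(E)=\Gr(E)$. Since $E^2>0$, the curves counted by $\Gr(E)$ are connected. They have genus $n+2$ and pass through one point, and their count is the corresponding Gromov--Witten invariant \cite{IP2}.

In the neck put $\tilde u=u+\int\zeta_2\,dr$ and $\tilde v=v-\int\zeta_1\,dr$. Then $\omega=d\tilde u\wedge d\tilde v+dr\wedge d\vartheta$. So $X_c$ is the symplectic sum of $Z$ and $T^2\times S^2$, in which $T_1$ and $T_2$ are identified with two tori $T^2\times\{\mathrm{pt}\}$. Up to translations, the identification is the identity for $T_1$ and is $U_c(u,v)=(u+cv,v)$ for $T_2$.

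The sum formula \cite{LR,IP3}, in the form stated in \cite[Theorem 1.1]{TZ}, computes the total Gromov--Witten invariant of a coset of the subgroup of rim tori. It gives a finite sum of intersection numbers of relative invariants of the two summands. These relative invariants are homology classes in a product of copies of the divisor, with one factor for each contact point.

Here the rim tori vanish, so the coset is just $E$. The sum runs over classes $E_1$ in $Z$ and $E_2$ in $T^2\times S^2$ which meet each of the two tori once and satisfy $E_1^2+E_2^2=n+2$, and over the ways of distributing the genus and the components. Neither these data nor the relative invariants depend on $c$. There is exactly one contact point on $T_2$, so each term depends linearly on the action of $U_c$ on $H_*(T^2)$. That action is an affine function of $c$, and hence so is $m(c)$. This completes the proof of Theorem \ref{thm:2}. \qed

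\begin{thebibliography}{99}
\small

\bibitem{Borb} S. Baldridge, Seiberg--Witten invariants, orbifolds, and circle actions, Trans. Amer. Math. Soc. 355 (2003), 1669--1697.

\bibitem{B} S. Baldridge, New symplectic 4--manifolds with $b_+=1$, Math. Ann. 333 (2005); arXiv:math/0311157.

\bibitem{BL} S. Baldridge and T.-J. Li, Geography of symplectic 4--manifolds with Kodaira dimension one, Algebr. Geom. Topol. 5 (2005), 355--368.

\bibitem{BK} G. Bande and D. Kotschick, The geometry of symplectic pairs, Trans. Amer. Math. Soc. 358 (2006), 1643--1655.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, Compact Complex Surfaces, 2nd ed., Springer, 2004.

\bibitem{Bo} J. Bowden, Symplectic 4--manifolds with fixed point free circle actions, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{Bu} G. Burde, Alexanderpolynome Neuwirthscher Knoten, Topology 5 (1966), 321--330.

\bibitem{Ch} W. Chen, Seiberg--Witten invariants of 3--orbifolds and non-K\"ahler surfaces, arXiv:1112.0717.

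\bibitem{CL} O. Chodosh and C. Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, Ann. of Math. 199 (2024), 707--740.

\bibitem{FGM} M. Fern\'andez, A. Gray and J. Morgan, Compact symplectic manifolds with free circle actions, and Massey products, Michigan Math. J. 38 (1991), 271--283.

\bibitem{FS} R. Fintushel and R. Stern, Knots, links, and 4--manifolds, Invent. Math. 134 (1998), 363--400.

\bibitem{FM} R. Friedman and J. Morgan, Smooth Four-Manifolds and Complex Surfaces, Springer, 1994.

\bibitem{Go} R. Gompf, A new construction of symplectic manifolds, Ann. of Math. 142 (1995), 527--595.

\bibitem{Gro} M. Gromov, No metrics with positive scalar curvatures on aspherical 5--manifolds, arXiv:2009.05332.

\bibitem{IP2} E.-N. Ionel and T. Parker, The Gromov invariants of Ruan--Tian and Taubes, Math. Res. Lett. 4 (1997), 521--532.

\bibitem{IP1} E.-N. Ionel and T. Parker, Gromov invariants and symplectic maps, Math. Ann. 314 (1999), 127--158.

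\bibitem{IP3} E.-N. Ionel and T. Parker, The symplectic sum formula for Gromov--Witten invariants, Ann. of Math. 159 (2004), 935--1025.

\bibitem{Iv} N. Ivanov, Subgroups of Teichm\"uller Modular Groups, Amer. Math. Soc., 1992.

\bibitem{LR} A.-M. Li and Y. Ruan, Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3--folds, Invent. Math. 145 (2001), 151--218.

\bibitem{LL1} T.-J. Li and A.-K. Liu, General wall crossing formula, Math. Res. Lett. 2 (1995), 797--810.

\bibitem{LL2} T.-J. Li and A.-K. Liu, The equivalence between SW and Gr in the case where $b^+=1$, Internat. Math. Res. Notices (1999), 335--345.

\bibitem{Liu} A.-K. Liu, Some new applications of general wall crossing formula, Gompf's conjecture and its applications, Math. Res. Lett. 3 (1996), 569--585.

\bibitem{MH} C. Maclachlan and W. Harvey, On mapping-class groups and Teichm\"uller spaces, Proc. London Math. Soc. 30 (1975), 496--512.

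\bibitem{MM} H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, Invent. Math. 138 (1999), 103--149.

\bibitem{MS} D. McDuff and D. Salamon, A survey of symplectic 4--manifolds with $b^+=1$, Turkish J. Math. 20 (1996), 47--60.

\bibitem{MT} G. Meng and C. Taubes, SW = Milnor torsion, Math. Res. Lett. 3 (1996), 661--674.

\bibitem{OT} Ch. Okonek and A. Teleman, Seiberg--Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula, Internat. J. Math. 7 (1996), 811--832.

\bibitem{Pa} A. Papadopoulos, Diff\'eomorphismes pseudo-Anosov et automorphismes symplectiques de l'homologie, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 543--546.

\bibitem{Park} J. Park, Non-complex symplectic 4--manifolds with $b_2^+=1$, arXiv:math/0108220.

\bibitem{Ro} R. C. Robinson, Generic properties of conservative systems, Amer. J. Math. 92 (1970), 562--603.

\bibitem{T1} C. Taubes, Counting pseudo-holomorphic submanifolds in dimension 4, J. Differential Geom. 44 (1996), 818--893.

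\bibitem{T2} C. Taubes, Seiberg--Witten and Gromov Invariants for Symplectic 4--Manifolds, International Press, 2000.

\bibitem{TZ} M. F. Tehrani and A. Zinger, On symplectic sum formulas in Gromov--Witten theory, arXiv:1404.1898.

\bibitem{Th} W. Thurston, Hyperbolic structures on 3--manifolds, II: Surface groups and 3--manifolds which fiber over the circle, arXiv:math/9801045.

\end{thebibliography}

\end{document}
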